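\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\C}{C_{\text{sym}}}
\newcommand{\Cu}{C_{\text{upper}}}
\newcommand{\RIF}{R_{\text{IF}}}
\newcommand{\pIF}{p_{\text{IF}}}
\newcommand{\popt}{p_{\text{optimal}}}
\newcommand{\T}{\dagger}
\newcommand{\mb}{\mathbf}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\allowdisplaybreaks

\begin{document}
\title{Sharp Outage Bounds for Integer-Forcing in\\ Uplink Cloud Radio Access Networks}
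\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider $K$ users that reach a central processor through $L$ base stations with rate-limited fronthaul links, under i.i.d.\ Gaussian fading. El Bakoury and Nazer showed that end-to-end integer-forcing, with its sum rate backed off by $\Delta$ bits, exceeds the optimal outage probability by $O(2^{-\Delta/3})$. We determine the exact order of this excess in the worst case over power, fronthaul capacity, and rate. It is $2^{-\Delta}$ if $K\ne L$ and $2^{-(1+1/K)\Delta}$ if $K=L\ge2$. For any fixed excess probability, we also determine the required back-off to within a constant number of bits per terminal, for all $K$ and $L$. Finally, we show that a constant gap is attainable with no channel knowledge at the base stations. With a fixed distortion level, the exact exponent is $1$ if $K\ge L$ and $L/(K+L)$ if $K<L$.
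\end{abstract}

\section{Introduction}
In an uplink cloud radio access network (C-RAN), the base stations (BSs) can leave all decoding to a central processor (CP) by forwarding quantized observations. If the users can adapt their rates to the channel, sequential decompression and decoding come within a constant gap of the sum capacity~\cite{zxyc}. Otherwise, it is natural to use equal rates and accept some probability of outage. Integer-forcing (IF) is well suited to equal rates, both as a channel decoder~\cite{zneg} and as a distributed source code~\cite{oe}. In each case, the decoder recovers a full-rank set of integer-linear combinations and then inverts them.

IF can be far from optimal on individual channels, so its analysis comes down to bounding the probability of such channels. For a single stage with a Haar-random rotation, Domanovitz and Erez showed that the sum-rate loss exceeds $\Delta$ with probability $O(2^{-\Delta})$, first for channel coding~\cite{de18} and then for source coding~\cite{de17}. They also gave a lower bound of this order for two transmit antennas~\cite{delb}. Related estimates for the minima of random quadratic forms are due to Adiceam and Zorin~\cite{az}. El Bakoury and Nazer~\cite{bn} joined the two stages into a C-RAN architecture. Their main theorem states that, if the BSs know the entire channel matrix, then
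\begin{equation}\label{old}
\pIF(R-\Delta)\le\popt(R)+\gamma(\max\{K,L\})\,2^{-\Delta/3},
\end{equation}
where $\gamma$ is inherited from the single-stage bounds. To our knowledge, this is the best end-to-end guarantee available. The case where the BSs lack this knowledge is evaluated in~\cite{bn} by simulation.

In this paper, we find the best possible exponent in \eqref{old} for the same architecture. It equals $1$ if $K\neq L$ and $1+1/K$ if $K=L$ (Theorems~\ref{t:up} and~\ref{t:low}). Thus, cascading the two stages costs nothing relative to the single-stage exponent, whereas a union bound over the stages would halve it. Two observations drive the proof. First, the two losses are governed by independent rotations, even though the distortion level couples them. Second, at least one of the losses is capped by a power of the condition number of the channel. The matching lower bound shows that the additive term in \eqref{old} cannot be removed.

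We then turn to the size of the network. The constant in~\cite[Theorem 1]{de17} is $m^m2^{O(m)}$ in dimension $m$. We reduce it to $m^{m/2}2^{O(m)}$, which is optimal, and use this to find the required back-off up to $O(K+L)$ bits (Theorem~\ref{t:size}). Lastly, we relax the hypotheses of \eqref{old}. The upper bound extends to a broad class of fading densities (Corollary~\ref{c:fading}). Moreover, BSs with no channel knowledge already attain an exponent above $1/2$, which we determine exactly (Theorem~\ref{t:local}).

\subsection{Paper Organization}
Section~\ref{s:prob} sets up the problem and Section~\ref{s:lat} collects estimates on lattices and random matrices. Sections~\ref{s:up} and~\ref{s:low} bound the outage probability from above and below. Section~\ref{s:size} treats large networks, Section~\ref{s:local} treats BSs without channel knowledge, and Section~\ref{s:conc} concludes. Two lattice lemmas are proved in the appendices.

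\subsection{Notation}
Vectors and matrices are set in boldface, $\T$ is the transpose, $|\bQ|$ is the determinant, and $\mb e_k$ is the $k$th standard basis vector. We write $\log$ for the base-$2$ logarithm and $\ln$ for the natural one. Set $N\triangleq\max\{K,L\}$ and $n\triangleq\min\{K,L\}$. The letter $c$ denotes an absolute constant, $c_\eta$ a constant depending only on $\eta$, and $b$ a constant depending only on $(K,L)$. All are positive and may change from line to line.

\section{Problem Statement}\label{s:prob}
\subsection{System Model}
We use the model of~\cite{bn}. The $L$ single-antenna BSs observe $\mb y=\bH\mb x+\mb z$, where each of the $K$ users has power $P>0$ and $\mb z\sim\mathcal N(\mb 0,\bI)$. The matrix $\bH\in\RR^{L\times K}$ has i.i.d.\ $\mathcal N(0,1)$ entries and is fixed over the block. It is known to the CP and unknown to the users. Until Section~\ref{s:local}, the BSs know it as well, which is called global channel state information at the receivers (CSIR). Each BS has a noiseless link of capacity $\C>0$ to the CP. We assume that $N\ge2$.

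Let $\sigma_1\ge\dots\ge\sigma_n$ be the singular values of $\bH$, which are almost surely positive, and put
\[
I(s)\triangleq\frac12\sum_{i=1}^n\log(1+s\sigma_i^2).
\]
The sum capacity $C(\bH)$ is at most $\Cu\triangleq\min\{L\C,I(P)\}$. For a sum rate $R$, let $\popt(R)\triangleq\PP(C(\bH)<R)$.

\subsection{Integer-Forcing Architecture}
For an $m\times m$ positive definite matrix $\bQ$, let $\lambda_i(\bQ)$ be the $i$th successive minimum of the lattice $\bQ^{1/2}\ZZ^m$. That is, $\lambda_i(\bQ)$ is the least $r$ such that $i$ linearly independent integer vectors satisfy $\ba^\T\bQ\ba\le r^2$.

Suppose that all BSs quantize with distortion $d>0$, and let $s=P/(1+d)$ be the resulting signal-to-noise ratio. With parallel decompression and parallel channel decoding, the compression rate per BS and the transmission rate per user are~\cite{oe,zneg,bn}
\begin{align*}
R^s(d)&=\log\lambda_L\big(\bI+d^{-1}(\bI+P\bH\bH^\T)\big),\\
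R^c(d)&=-\log\lambda_K\big((\bI+s\bH^\T\bH)^{-1}\big).
\end{align*}
Both are nonnegative. The function $R^s$ decreases continuously and strictly from $\infty$ to $0$, and $R^c$ is nonincreasing. Hence the rate of~\cite[Theorem 1]{bn} is $\RIF=R^c(d^*)$, where $d^*$ is the unique solution of $R^s(d^*)=\C$. We write $\pIF(R)\triangleq\PP(K\RIF<R)$.

\begin{definition}
The \emph{excess outage probability} at back-off $\Delta\ge0$ is
\[
\cE(\Delta)\triangleq\sup_{P,\C,R}\big[\pIF(R-\Delta)-\popt(R)\big].
\]
The \emph{required back-off} at level $\epsilon$ is $\Delta^*(\epsilon)\triangleq\inf\{\Delta\ge0:\cE(\Delta)\le\epsilon\}$.
\end{definition}

Thus $\cE(\Delta)$ is the smallest quantity that can replace the last term of \eqref{old}.

\section{Lattice and Random Matrix Estimates}\label{s:lat}
\subsection{Lattice Preliminaries}
Define the \emph{defect} of $\bQ$ as $\delta(\bQ)\triangleq\lambda_m(\bQ)^m/|\bQ|^{1/2}$. It is continuous and invariant under scaling, and $\delta(\bQ)\ge1$ by Hadamard's inequality. Also, $\lambda_m(\bQ)$ is monotone in the positive semidefinite order, and $\lambda_m(\bQ)^2\le\max_iQ_{ii}$, which is at most the largest eigenvalue of $\bQ$. The unit ball in $\RR^m$ has volume $v_m\le(2\pi e/m)^{m/2}$.

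\begin{lemma}[{\cite[Theorem 2.1]{ba}}]\label{l:trans}
We have $1\le\lambda_m(\bQ)\lambda_1(\bQ^{-1})\le m$.
\end{lemma}

A factor of $\sqrt m$ can be saved if the only short vectors of the dual lattice are those with short coefficient vectors.

\begin{lemma}\label{l:cover}
If $\|\bQ^{-1/2}\ba\|\ge\min\{\|\ba\|,\sqrt m\}$ for all $\ba\in\ZZ^m$, then $\lambda_m(\bQ)\le c\sqrt m$.
\end{lemma}

See Appendix~\ref{a:cover} for the proof.

\subsection{Randomly Rotated Lattices}
As in~\cite{de18,de17}, we bound the defect by counting short dual vectors. The $1/t$ decay below is due to those papers. The size of $A_m$ is new, to our knowledge.

\begin{lemma}\label{l:rot}
Let $\bU$ be a Haar-distributed $m\times m$ orthogonal matrix. There is an absolute constant $c_0\geq 1$ such that, with $A_m\triangleq(c_0\sqrt m)^m$, for every $\bQ$ and every $t>0$,
\[
\PP\big(\delta(\bU\bQ\bU^\T)>t\big)\le A_m/t.
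\]
\end{lemma}
\begin{IEEEproof}
Scale so that $|\bQ|=1$, and let $\mb w$ be uniform on the unit sphere. Computing the volume of $\{\mb x:\|\bQ^{-1/2}\mb x\|\le1\}$ in polar coordinates gives $\EE\|\bQ^{-1/2}\mb w\|^{-m}=1$.

Put $f(\ba)=\min\{\|\ba\|,\sqrt m\}$, and let $M(u)$ count the nonzero $\ba\in\ZZ^m$ with $\|\ba\|<uf(\ba)$. If $u\le1$, then $M(u)=0$. If $u>1$, placing a unit cube around each counted point gives $M(u)\le v_m((u+\frac12)\sqrt m)^m\le(7u)^m$. Since $\bU^\T\ba$ is distributed as $\|\ba\|\mb w$, a union bound yields, for $\alpha>0$,
\[
\PP\big(\exists\,\ba\ne\mb0:\|\bQ^{-1/2}\bU^\T\ba\|<\alpha f(\ba)\big)
\le\EE\,M\!\left(\frac{\alpha}{\|\bQ^{-1/2}\mb w\|}\right)\le(7\alpha)^m.
\]
Outside this event, Lemma~\ref{l:cover} gives $\delta(\bU\bQ\bU^\T)\le(c\sqrt m/\alpha)^m$. Choose $\alpha$ so that this bound equals $t$.
\end{IEEEproof}

\begin{remark}
The constant $c_0$ produced by our proof is large. Using Lemma~\ref{l:trans} in the last step gives the explicit alternative $A_m=(7m)^m$, which suffices for all statements about exponents.
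\end{remark}

The next lemma, a consequence of known equidistribution results, shows that both the decay and the constant are sharp.

\begin{lemma}\label{l:equi}
For each $m\ge2$ there is a $\beta_m>0$ with the following property. If the condition numbers of $\bQ_1,\bQ_2,\dots$ tend to infinity, then for $t\ge1$,
\[
\liminf_{i\to\infty}\PP\big(\delta(\bU\bQ_i\bU^\T)>t\big)\ge\psi_m(t)\triangleq\max\{\beta_m/t,\;1-v_mt\}.
\]
\end{lemma}
\begin{IEEEproof}
Scale so that $|\bQ_i|=1$. The matrices $\bQ_i^{1/2}$ leave every compact subset of $\mathrm{SL}_m(\RR)$. By the theorem of Eskin and McMullen~\cite[Theorem 1.2]{em}, applied to the $\mathrm{SO}(m)$-orbit of $\ZZ^m$, the lattices $\bQ_i^{1/2}\bU^\T\ZZ^m$ converge in distribution to a lattice $\Lambda$ drawn from the invariant probability measure on $\mathrm{SL}_m(\RR)/\mathrm{SL}_m(\ZZ)$. The limit inferior is therefore at least $\PP(\lambda_m(\Lambda)^m>t)$.

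By Siegel's theorem~\cite{si}, the expected number of nonzero points of $\Lambda$ in a ball is the volume of that ball. Hence $\PP(\lambda_m(\Lambda)^m\le t)\le v_mt$. By~\cite[Proposition 7.1]{km}, $\PP(\lambda_1(\Lambda)<r)\ge\beta_mr^m$ for $0<r\le1$. The dual lattice $\Lambda^*$ has the same law as $\Lambda$, and $\lambda_m(\Lambda)\ge1/\lambda_1(\Lambda^*)$. This gives the bound $\beta_m/t$.
\end{IEEEproof}

\subsection{Gaussian Matrices}
We may write $\bH=\bV\bS\bU^\T$, where $\bS$ holds the singular values, $\bV$ and $\bU$ are Haar orthogonal, and the three factors are independent. Let $\kappa\triangleq\sigma_1/\sigma_n$ and $\Pi\triangleq\prod_i\sigma_i$. For $K\le L$, let $\bW\triangleq(\bH^\T\bH)^{-1}$. We use the following known facts.
\begin{enumerate}
\item[(G1)] $\EE\sigma_1^p\le(c\sqrt N)^p$ for $1\le p\le3N$, and $\PP(\sigma_1>u)\le be^{-u^2/4}$ for $u>0$~\cite{ds}.
\item[(G2)] $\Pi$ is distributed as a product of independent chi variables with $N-n+1,\dots,N$ degrees of freedom~\cite{mu}. In particular, $\EE\Pi^{-q}<\infty$ for $0<q<1$. Since $N!/(N-n)!\ge(N/e)^n$, we have $\EE\Pi^{-q}\le(c/\sqrt N)^{qn}$ for $q=1/2$, and also for $q=3/2$ if $K\ne L$.
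\item[(G3)] $\PP(\kappa>x)\le7N/x$ for $x>0$. This follows from~\cite[Theorem 4.5]{cd}.
\item[(G4)] If $K\le L$ and $\ba\ne\mb0$, then $\|\ba\|^2/(\ba^\T\bW\ba)\sim\chi^2_{L-K+1}$~\cite{mu}.
\item[(G5)] If $K=L$, then $\PP(\sigma_{K-j+1}\le\alpha j/\sqrt K)\le(c\alpha)^{j^2}$ for $1\le j\le K/2$ and $\alpha>0$~\cite{sz}.
\end{enumerate}

The following estimate is needed only in Section~\ref{s:size}, and is proved in Appendix~\ref{a:wish}.

\begin{lemma}\label{l:wish}
Let $K\le L$, $\omega\triangleq L-K+\log L$, and $0<\eta<1$. With probability at least $1-\eta$,
\[
c_\eta^{-1}\le\omega\,\lambda_K(\bW)^2\le c_\eta.
\]
\end{lemma}

\section{IF Outage Upper Bound}\label{s:up}
The losses of the compression and decoding stages are measured by
\[
X(s)\triangleq\delta(\bI+s\bH\bH^\T),\qquad Y(s)\triangleq\delta\big((\bI+s\bH^\T\bH)^{-1}\big).
\]
Indeed, with $s=P/(1+d)$ and $\phi(d)\triangleq\frac L2\log(1+1/d)+I(s)$, we have the identities
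\begin{equation}\label{id}
LR^s(d)=\phi(d)+\log X(s),\qquad KR^c(d)=I(s)-\log Y(s).
\end{equation}
Write $s^*=P/(1+d^*)$, $X^*=X(s^*)$, and $Y^*=Y(s^*)$.

\begin{lemma}\label{l:rate}
We have $\Cu-\frac L2-\log(X^*Y^*)\le K\RIF\le L\C-\log(X^*Y^*)$.
\end{lemma}
\begin{IEEEproof}
By \eqref{id}, $K\RIF=L\C-\frac L2\log(1+1/d^*)-\log(X^*Y^*)$. This proves the upper bound, and also the lower bound when $d^*>1$. If $d^*\le1$, then $s^*\ge P/2$ and so $I(s^*)\ge I(P)-L/2$. The lower bound then follows from the second identity in \eqref{id} and $X^*\ge1$.
\end{IEEEproof}

Lemma~\ref{l:rot} does not apply directly to $X^*$, because $s^*$ depends on the rotation $\bV$. Monotonicity removes this dependence. The function $\phi$ depends on $\bH$ only through $\bS$, and decreases continuously and strictly from $\infty$ to $0$. For $1\le x<2^{L\C}$, define $d_x$ by $\phi(d_x)=L\C-\log x$, and let $s_x=P/(1+d_x)$.

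\begin{lemma}\label{l:dec}
For $1\le x<2^{L\C}$, the events $\{X^*>x\}$ and $\{X(s_x)>x\}$ coincide. Moreover, for all $x,y>0$,
\[
\PP(X^*>x\mid\bS)\le A_L/x,\qquad\PP(Y^*>y\mid\bS,\bV)\le A_K/y.
\]
\end{lemma}
\begin{IEEEproof}
Since $\phi(d^*)=L\C-\log X^*$,
\[
X^*>x\iff d^*>d_x\iff R^s(d_x)>\C\iff X(s_x)>x.
\]
Given $\bS$, the number $s_x$ is fixed, so Lemma~\ref{l:rot} applies to $X(s_x)$. The first bound is trivial for the remaining $x$, as $1\le X^*<2^{L\C}$. For the second bound, $s^*$ is a function of $(\bS,\bV)$, and $\bU$ is independent of this pair.
\end{IEEEproof}

We also need caps on the losses. If $\sigma\ge\sigma'$, then $(1+s\sigma^2)/(1+s\sigma'^2)\le\sigma^2/\sigma'^2$. Bounding $\lambda_m^2$ by the largest eigenvalue therefore gives, for all $s>0$,
\begin{equation}\label{caps}
X(s)\le\bar X\triangleq\frac{\sigma_1^L}{\Pi}\quad\text{if }K\ge L,\qquad
Y(s)\le\bar Y\triangleq\frac{\Pi}{\sigma_K^K}\quad\text{if }K\le L.
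\end{equation}
Define $P_{\text{diff}}(\Delta)\triangleq\PP(K\RIF<\Cu-\Delta)$ and
\[
\theta\triangleq\begin{cases}1,&K\ne L,\\1+1/K,&K=L.\end{cases}
\]

\begin{lemma}\label{l:diff}
For all $P$, $\C$, and $\Delta\ge0$, we have $P_{\text{diff}}(\Delta)\le c^NK^{K/2}L^{L/2}\,2^{-\theta\Delta}$. If $K>L$, the factor $L^{L/2}$ can be omitted.
\end{lemma}
\begin{IEEEproof}
Let $t=2^{\Delta-L/2}$. By Lemma~\ref{l:rate}, $P_{\text{diff}}(\Delta)\le\PP(X^*Y^*>t)$. For $0<u\le v$ depending only on $\bS$, Lemma~\ref{l:dec} gives
\begin{equation}\label{trunc}
\EE\big[X^*\mb1_{\{u<X^*\le v\}}\,\big|\,\bS\big]\le u\,\PP(X^*>u\mid\bS)+\int_u^v\PP(X^*>x\mid\bS)\,dx\le A_L\Big(1+\ln\frac vu\Big).
\end{equation}
In each case below, we first condition on $(\bS,\bV)$, which determines $X^*$, and use $\PP(X^*Y^*>t\mid\bS,\bV)\le A_KX^*/t$.

\emph{Case $K>L$.} By \eqref{caps}, H\"older's inequality, (G1), and (G2),
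\[
\PP(X^*Y^*>t)\le\frac{A_K}t\,\EE\bar X\le\frac{A_K}t\big(\EE\sigma_1^{3L}\big)^{1/3}\big(\EE\Pi^{-3/2}\big)^{2/3}\le\frac{c^LA_K}t.
\]

\emph{Case $K<L$.} The event $X^*Y^*>t$ forces $X^*>t/\bar Y$. We separate the event $X^*>t$ and apply \eqref{trunc} with $u=t/\bar Y$ and $v=t$ to get
\[
\PP(X^*Y^*>t)\le\frac{A_L}t+\frac{A_KA_L}t\big(1+\EE\ln\bar Y\big).
\]
By (G3), $\EE\ln\bar Y\le K\,\EE\ln\kappa\le K(1+\ln(7L))$.

\emph{Case $K=L$.} Both caps apply, and $\bar X\bar Y=\kappa^K$. The event $X^*Y^*>t$ forces $\kappa>\tau\triangleq t^{1/K}$ and $t/\bar Y<X^*\le\bar X$. By \eqref{trunc} and (G3),
\begin{align*}
\PP(X^*Y^*>t)&\le\frac{A_K^2}t\,\EE\Big[\Big(1+K\ln\frac\kappa\tau\Big)\mb1_{\{\kappa>\tau\}}\Big]\\
&=\frac{A_K^2}t\Big(\PP(\kappa>\tau)+K\int_\tau^\infty\PP(\kappa>x)\frac{dx}x\Big)
\le\frac{7K(K+1)A_K^2}{t^{1+1/K}}.
\end{align*}
In all cases, the polynomial factors and $2^{\theta L/2}$ are absorbed into $c^N$.
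\end{IEEEproof}

\begin{theorem}\label{t:up}
For all $P$, $\C$, $R$, and $\Delta\ge0$, the IF architecture with global CSIR, parallel decompression, and parallel channel decoding satisfies
\[
\pIF(R-\Delta)\le\popt(R)+c^NK^{K/2}L^{L/2}\,2^{-\theta\Delta}.
\]
\end{theorem}
\begin{IEEEproof}
If $K\RIF<R-\Delta$, then either $C(\bH)<R$ or $K\RIF<\Cu-\Delta$. Hence
\begin{equation}\label{transfer}
\pIF(R-\Delta)\le\popt(R)+P_{\text{diff}}(\Delta),
\end{equation}
as in~\cite{bn}. Now apply Lemma~\ref{l:diff}.
\end{IEEEproof}

\begin{corollary}\label{c:fading}
Suppose instead that the density of $\bH$ is at most $g(\|\bH\|_F)$, where $\|\cdot\|_F$ is the Frobenius norm and $B\triangleq\int g(\|\bH\|_F)\,d\bH<\infty$. Then Theorem~\ref{t:up} holds with its last term multiplied by $B$.
\end{corollary}
\begin{IEEEproof}
The proof of Lemma~\ref{l:diff} uses only the independent Haar factors $\bV,\bU$ and the laws of $\bar X$, $\bar Y$, and $\kappa$. These laws depend only on that of $\bH/\|\bH\|_F$, which is uniform on the sphere under both the Gaussian density and the density $g(\|\bH\|_F)/B$. The lemma therefore holds for the latter density, and holds with a factor $B$ for the given one. Apply \eqref{transfer}.
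\end{IEEEproof}

For example, this covers Gaussian fading with any mean and any nonsingular covariance.

\section{IF Outage Lower Bound}\label{s:low}
All of our lower bounds use the parameters
\begin{equation}\label{regime}
R=L\C,\qquad P=2^{3L\C},\qquad\C\to\infty\text{ through the integers}.
\end{equation}

\begin{lemma}\label{l:regime}
Under \eqref{regime}, $\popt(R)\to0$ and $\cE(\Delta)\ge\liminf\PP(X^*Y^*>2^\Delta)$. Moreover, for $t\ge1$:
\begin{enumerate}
\item[(a)] if $K>L$, then $\liminf\PP(Y^*>t)\ge\psi_K(t)$;
\item[(b)] if $K<L$, then $\liminf\PP(X^*>t)\ge\psi_L(t)$;
\item[(c)] almost surely, $Y^*\to\delta(\bW)$ if $K\le L$, and $X^*\to\delta(\bH\bH^\T)$ if $K\ge L$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
With probability tending to one, $\frac12\log(1+P\min_{\ell,k}H_{\ell k}^2)>R$. On this event, the equal rates $R/K$ lie in the multiple-access capacity region of every BS. Each BS can then decode all messages and forward its own fraction $1/L$ of the bits. Thus $\popt(R)\to0$, and the bound on $\cE$ follows from Lemma~\ref{l:rate}.

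Next, we show that $s^*\to\infty$. If $d^*\le1$, then $s^*\ge P/2$. Otherwise, $\C=R^s(d^*)\le\frac12+\frac12\log(1+s^*\sigma_1^2)$. Likewise $s_t\to\infty$, since either $s_t\ge P/2$ or $I(s_t)\ge L\C-L/2-\log t$.

Part (c) follows because $\delta$ is continuous and scale invariant. If $K\ne L$, the larger of the two matrices $\bI+s\bH\bH^\T$ and $\bI+s\bH^\T\bH$ has condition number $1+s\sigma_1^2$. For (a), apply Lemma~\ref{l:equi} to $Y(s^*)$ given $(\bS,\bV)$. For (b), apply it to $X(s_t)$ given $\bS$ and use Lemma~\ref{l:dec}. Fatou's lemma removes the conditioning.
\end{IEEEproof}

\begin{theorem}\label{t:low}
For all $\Delta\ge0$, we have $b^{-1}2^{-\theta\Delta}\le\cE(\Delta)\le b\,2^{-\theta\Delta}$.
\end{theorem}
\begin{IEEEproof}
The upper bound is Theorem~\ref{t:up}. If $K\ne L$, then Lemma~\ref{l:regime} and $X^*,Y^*\ge1$ give $\cE(\Delta)\ge\beta_N2^{-\Delta}$.

Let $K=L\ge2$. By Lemma~\ref{l:regime}(c) and Lemma~\ref{l:trans},
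\[
X^*Y^*\to\big(\lambda_K(\bH\bH^\T)\,\lambda_K(\bW)\big)^K\ge\big(\|\bH^{-1}\mb e_1\|\,\|\bH\mb e_1\|\big)^{-K}.
\]
Write $\bH=[\mb h\ \ \bH']$, and let $\mb w$ be a unit vector orthogonal to the columns of $\bH'$, with a random sign. Then $\mb w$ is uniform on the sphere, and $\mb w$, $\mb h$, and the least singular value $\sigma_{\min}(\bH')$ are independent. For $0<\tau\le1$, the event
\[
\sigma_{\min}(\bH')\ge1,\qquad|w_1|\le\tau/2,\qquad\|\mb h\|\le\tau,\qquad|\mb w^\T\mb h|\ge\tau/2
\]
therefore has probability at least $b^{-1}\tau\cdot\tau^K$.

On this event, write $\bH^{-1}\mb e_1=(x_1,\mb x')$, so that $x_1\mb h+\bH'\mb x'=\mb e_1$. Taking the inner product with $\mb w$ gives $|x_1|\le1$. It follows that $\|\mb x'\|\le\|\bH'\mb x'\|\le2$, so $\|\bH^{-1}\mb e_1\|<3$. The limit of $X^*Y^*$ thus exceeds $(3\tau)^{-K}$. Choosing $\tau=2^{-\Delta/K}/3$ gives $\cE(\Delta)\ge b^{-1}2^{-(1+1/K)\Delta}$.
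\end{IEEEproof}

\begin{remark}
The competing scheme in Lemma~\ref{l:regime} uses equal rates, and each BS needs only its own channel gains. Our results are therefore unchanged if $\popt$ is defined through the symmetric capacity, or through $\Cu$.
\end{remark}

\section{Dependence on the Network Size}\label{s:size}
We now fix the excess outage probability and let $K$ and $L$ vary. Define
\[
G(K,L)\triangleq\begin{cases}
\dfrac K2\log K,&K>L,\\[2mm]
\dfrac K2\log\dfrac K{\log K},&K=L,\\[3mm]
\dfrac L2\log L+\dfrac K2\log\dfrac L{L-K+\log L},&K<L.
\end{cases}
\]

\begin{theorem}\label{t:size}
For every $0<\epsilon<1$ and all $K,L$ with $N\ge2$,
\[
|\Delta^*(\epsilon)-G(K,L)|\le c_\epsilon N.
\]
\end{theorem}
\begin{IEEEproof}
Let $\eta=\min\{\epsilon,1-\epsilon\}/5$. For $K\le L$, (G1), (G2), Markov's inequality, and Lemma~\ref{l:wish} show that, with probability at least $1-3\eta$,
\begin{equation}\label{good}
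\sigma_1\le c_\eta\sqrt L,\qquad\Pi\ge(\sqrt L/c_\eta)^K,\qquad c_\eta^{-1}\le\omega\lambda_K(\bW)^2\le c_\eta.
\end{equation}

\emph{Upper bound.} For $K>L$, use Lemma~\ref{l:diff} and \eqref{transfer}. For $K\le L$, comparing eigenvalues gives $(1+s\sigma_1^2)(\bI+s\bH^\T\bH)^{-1}\preceq\sigma_1^2\bW$. Also, $|\bI+s\bH^\T\bH|\le(1+s\sigma_1^2)^K$. On the event \eqref{good}, it follows that
\[
Y^*\le\big(\sigma_1\lambda_K(\bW)\big)^K\le(c_\eta L/\omega)^{K/2}.
\]
If $K=L$, then $X^*\le\bar X\le c_\eta^K$ on the same event. If $K<L$, then $X^*\le A_L/\eta$ except with probability $\eta$, by Lemma~\ref{l:dec}. In both cases, $\log(X^*Y^*)\le G(K,L)+c_\eta N$ except with probability $4\eta\le\epsilon$. Apply Lemma~\ref{l:rate} and \eqref{transfer}.

\emph{Lower bound.} We work under \eqref{regime} and use Lemma~\ref{l:regime}. Let $t=\eta(N/(2\pi e))^{N/2}$, so that $v_Nt\le\eta$. If $K>L$, then $\liminf\PP(Y^*>t)\ge1-\eta$. If $K<L$, the same holds for $X^*$. (Both statements are trivial when $t<1$.) If $K\le L$, then on the event \eqref{good},
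\[
\lim Y^*=\lambda_K(\bW)^K\,\Pi\ge\big(L/(c_\eta\omega)\big)^{K/2}.
\]
Since $X^*,Y^*\ge1$, in every case
\[
\liminf\PP\big(\log(X^*Y^*)>G(K,L)-c_\eta N\big)\ge1-4\eta>\epsilon.
\]
Hence $\cE(\Delta)>\epsilon$ whenever $0\le\Delta\le G(K,L)-c_\eta N$.
\end{IEEEproof}

\begin{remark}
In all three cases, $G(K,L)$ is of order $N\log N$. The worst-case gap per terminal of this architecture therefore grows logarithmically with the network size.
\end{remark}

\section{IF Outage without Global CSIR}\label{s:local}
Suppose now that $d$ is fixed in advance, as in the basic local CSIR scheme of~\cite[Section IV-D]{bn}. The BSs then use no knowledge of $\bH$ at all. The rate per user is $R_d=R^c(d)$ if $R^s(d)\le\C$, and $R_d=0$ otherwise. We keep the same benchmark and define
\[
\cE_0(\Delta)\triangleq\sup_{P,\C}\,\inf_{d>0}\,\sup_R\big[\PP(KR_d<R-\Delta)-\popt(R)\big].
\]

Since $d$ cannot track $I(s)$, we measure both losses from the deterministic value $J(s)\triangleq\frac n2\log(1+s)$. Put $D=2^{I(s)-J(s)}$, $\tilde X=DX(s)$, and $\tilde Y=Y(s)/D$. Then \eqref{id} becomes
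\begin{equation}\label{id2}
LR^s(d)=\tfrac L2\log(1+1/d)+J(s)+\log\tilde X,\qquad KR^c(d)=J(s)-\log\tilde Y.
\end{equation}
Note that $\prod_i\min\{1,\sigma_i\}\le D\le\max\{1,\sigma_1\}^n$.

\begin{lemma}\label{l:tails}
The following bounds hold for all deterministic $s>0$, all $x\ge1$, and all $y>0$.
\begin{enumerate}
\item[(a)] If $K<L$, then $\PP(\tilde X>x)\le b/x$ and $\PP(\tilde Y>y)\le by^{-L/K}$.
\item[(b)] If $K\ge L$ and $0<q<1$, then $\PP(\tilde X>x)\le b\exp(-x^{2/L}/4)$ and $\PP(\tilde Y>y)\le b_qy^{-q}$, where $b_q$ depends only on $(K,L,q)$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
(a) Applying Lemma~\ref{l:rot} given $\bS$ yields $\PP(\tilde X>x)\le A_L\EE D/x\le b/x$. Next, $\tilde Y=\lambda_K(\bQ^{-1})^K$ for $\bQ=(\bI+s\bH^\T\bH)/(1+s)$. Let $Z$ be the minimum of $\|\bH\ba\|$ over nonzero $\ba\in\ZZ^K$. Then $\lambda_1(\bQ)\ge\min\{1,Z\}$, so $\tilde Y\le(K/\min\{1,Z\})^K$ by Lemma~\ref{l:trans}. Since $\bH\ba\sim\mathcal N(\mb0,\|\ba\|^2\bI)$, we have $\PP(Z\le u)\le bu^L\sum_{\ba\ne\mb0}\|\ba\|^{-L}$. The sum converges because $L>K$, and the claim follows.

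(b) The first bound follows from $\tilde X\le\max\{1,\sigma_1\}^L$ and (G1). By Lemma~\ref{l:rot},
\[
\PP(\tilde Y>y)\le\EE\min\{1,A_K/(Dy)\}\le A_K^q\,y^{-q}\,\EE D^{-q}.
\]
Since $D\ge\Pi/\max\{1,\sigma_1\}^n$, the last expectation is bounded uniformly in $s$ by (G1), (G2), and H\"older's inequality.
\end{IEEEproof}

\begin{theorem}\label{t:local}
If $K<L$, then for all $\Delta\ge0$,
\[
b^{-1}2^{-\frac L{K+L}\Delta}\le\cE_0(\Delta)\le b\,2^{-\frac L{K+L}\Delta}.
\]
If $K\ge L$, then $\cE_0(\Delta)=2^{-(1+o(1))\Delta}$ as $\Delta\to\infty$.
\end{theorem}
\begin{IEEEproof}
\emph{Upper bound.} As in \eqref{transfer}, it suffices to bound $\PP(KR_d<\Cu-\Delta)$ for a suitable $d$. This probability is zero unless $L\C>\Delta$, so assume the latter. Fix $1\le x\le2^\Delta$ and choose $d$ so that
\[
\tfrac L2\log(1+1/d)+J(s)=L\C-\log x.
\]
This choice does not depend on $\bH$ or $R$. By \eqref{id2}, $R^s(d)\le\C$ exactly when $\tilde X\le x$. If $d>1$, then $KR^c(d)\ge L\C-L/2-\log(x\tilde Y)$. If $d\le1$, then $KR^c(d)\ge I(P)-L/2-\log Y(s)$ by \eqref{id}. With $t=2^{\Delta-L/2}$, Lemma~\ref{l:rot} gives
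\[
\PP(KR_d<\Cu-\Delta)\le\PP(\tilde X>x)+\PP(\tilde Y>t/x)+A_K/t.
\]
For $K<L$, take $x=2^{\Delta L/(K+L)}$ and apply Lemma~\ref{l:tails}(a). For $K\ge L$ and large $\Delta$, take $x=(4\Delta)^{L/2}$ and apply Lemma~\ref{l:tails}(b) with $q$ arbitrarily close to $1$.

\emph{Lower bound.} If $K>L$, use $R_d\le\RIF$ and Theorem~\ref{t:low}. Let $K\le L$. Fix $\Delta$ and $1\le x\le2^\Delta$, and consider any sequence of distortions under \eqref{regime}. Since $\popt(R)\to0$, it suffices to bound $\PP(KR_d<R-\Delta)$ from below along a subsequence. If $s$ is bounded along a subsequence, this probability tends to one there, because $KR_d\le I(s)$. We may thus assume that $s\to\infty$.

By \eqref{id2}, if $J(s)\ge L\C-\log x$, then $\tilde X>x$ implies $R_d=0$. If $J(s)<L\C-\log x$, then $\tilde Y>2^\Delta/x$ implies $KR_d<R-\Delta$. So, once $R>\Delta$, the outage probability is at least
\[
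\min\big\{\PP(\tilde X>x),\ \PP(\tilde Y>2^\Delta/x)\big\}.
\]
As $s\to\infty$, we have $\tilde Y\to\lambda_K(\bW)^K\ge\|\bH\mb e_1\|^{-K}$. Hence $\liminf\PP(\tilde Y>y)\ge b^{-1}y^{-L/K}$ for $y\ge1$.

On the event $\{\sigma_n>1\}$, which has positive probability, $\tilde X>X(s)\ge1$. For $K=L$, taking $x=1$ gives $\cE_0(\Delta)\ge b^{-1}2^{-\Delta}$. For $K<L$, Lemma~\ref{l:equi} applied given $\bS$ shows that $\liminf\PP(\tilde X>x)\ge\PP(\sigma_n>1)\beta_L/x$. Taking $x=2^{\Delta L/(K+L)}$ completes the proof.
\end{IEEEproof}

\begin{remark}
When $K>L$, channel knowledge at the BSs does not change the exponent. When $K\le L$, it strictly increases the exponent.
\end{remark}

\section{Conclusions}\label{s:conc}
For the parallel IF architecture with a common distortion level, we found the exact exponent of the excess outage probability, with and without channel knowledge at the BSs. With global CSIR, we also found the required back-off up to a constant per terminal. These results are sharp when either the network or the excess probability is held fixed. We have not determined $\Delta^*(\epsilon)$ up to $O(N)$ when $N$ and $1/\epsilon$ grow together. Our lower bounds do not cover unequal distortions or successive decoding, and it would be interesting to know whether these options improve the exponents.

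\appendices
\section{Proof of Lemma~\ref{l:cover}}\label{a:cover}
We bound the covering radius of $\Lambda=\bQ^{1/2}\ZZ^m$ through the Gaussian mass of its dual. This method is due to Banaszczyk~\cite{ba}; see also~\cite{dr,rs}. Its usual form, at a single scale, would lose a factor of $\sqrt{\log m}$ here, so we pass through several scales.

\emph{Step 1: Gaussian mass.} Let $\Theta(u)=\sum_{\mb y\in\Lambda^*}e^{-\pi u^2\|\mb y\|^2}$, where $\Lambda^*=\bQ^{-1/2}\ZZ^m$. Poisson summation gives $\Theta(u/2)\le2^m\Theta(u)$. For $u\ge1$, the terms with $\|\mb y\|\ge\sqrt m$ thus sum to at most $e^{-3\pi m/4}\Theta(u/2)\le\Theta(u)/2$. Every other $\mb y=\bQ^{-1/2}\ba$ satisfies $\|\mb y\|\ge\|\ba\|$ by hypothesis. Hence
\begin{equation}\label{theta}
\Theta(u)\le2\Big(\sum_{k\in\ZZ}e^{-\pi u^2k^2}\Big)^m\le2\exp\big(3me^{-\pi u^2}\big),\qquad u\ge1.
\end{equation}

\emph{Step 2: From Gaussian measure to volume.} Let $\nu$ be the uniform probability measure on $\RR^m/\Lambda$, let $E_r=\{\mb x:\operatorname{dist}(\mb x,\Lambda)\le r\}$, and let $\mb z\sim\mathcal N(\mb0,\bI)$. By Parseval's identity, the density of $(\mb x+u\mb z)\bmod\Lambda$ with respect to $\nu$ has squared $L^2$ norm $\sum_{\mb y\in\Lambda^*}e^{-4\pi^2u^2\|\mb y\|^2}\le\Theta(u)$. The Cauchy--Schwarz inequality gives $\PP(\mb x+u\mb z\in E_r)^2\le\Theta(u)\nu(E_r)$. Set $h_j=3+3me^{-\pi j^2}$. By \eqref{theta}, for every integer $j\ge1$ and every $\mb x$,
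\begin{equation}\label{vol}
\PP(\mb x+j\mb z\in E_r)\ge\tfrac12\quad\Longrightarrow\quad\nu(E_r)\ge e^{-h_j}.
\end{equation}

\emph{Step 3: Iteration.} Let $r_1=\sqrt{2m}$ and $r_{j+1}=r_j+2(j+1)\sqrt{h_j+1}$. We claim that $\nu(E_{r_j})\ge e^{-h_j}$ for all $j$. For $j=1$, this follows from \eqref{vol} with $\mb x=\mb0$ and Markov's inequality.

Suppose that the claim holds for $j$. Averaging over $\mb x$, we find an $\mb x$ for which $S=\{\mb z':\mb x+(j+1)\mb z'\in E_{r_j}\}$ has $\PP(\mb z\in S)\ge e^{-h_j}$. Gaussian concentration~\cite{ma} states that $\PP(\mb z\in S)\,\PP(\operatorname{dist}(\mb z,S)>t)\le e^{-t^2/4}$. With $t=2\sqrt{h_j+1}$, this gives $\PP(\mb x+(j+1)\mb z\in E_{r_{j+1}})\ge1-1/e$. The claim for $j+1$ now follows from \eqref{vol}.

Take $j_0=\lceil\sqrt{\ln(2m)}\rceil$ and $r=r_{j_0}$. Then $\nu(E_r)\ge e^{-6}$, and
\[
r\le\sqrt{2m}+4j_0^2+2\sqrt{3m}\sum_{j\ge1}(j+1)e^{-\pi j^2/2}\le c\sqrt m.
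\]

\emph{Step 4: Covering radius.} Let $\mu$ be the covering radius of $\Lambda$, and choose $\mb w$ with $\|\mb w\|=\operatorname{dist}(\mb w,\Lambda)=\mu$. For integers $0\le i\le\mu/(3r)$, the point $\mb x_i=3ri\,\mb w/\mu$ is at distance $3ri$ from $\Lambda$. Since $\mb x_i-\mb x_k=\mb x_{i-k}$ for $i>k$, the sets $\mb x_i+E_r$ are disjoint. Each has measure at least $e^{-6}$, so $\mu\le3e^6r$. The standard inequality $\lambda_m\le2\mu$~\cite{mg} completes the proof.\hfill\IEEEQED

\section{Proof of Lemma~\ref{l:wish}}\label{a:wish}
Let $p=L-K+1$, and note that $p\le2\omega$ and $K\le2^\omega$. We show that each of the two inequalities fails with probability at most $\eta/2$.

\emph{Lower bound.} By (G4) and the Chernoff bound $\PP(\chi_p^2\ge u)\le2^{p/2}e^{-u/4}$, for $x\ge4$,
\[
\PP\big(\lambda_1(\bW)^2\le1/x\big)\le2^{p/2}\sum_{\ba\ne\mb0}e^{-x\|\ba\|^2/4}\le2^{p/2}\big(\exp(3Ke^{-x/4})-1\big).
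\]
This is at most $\eta/2$ for $x=c_\eta\omega$, and $\lambda_K\ge\lambda_1$.

\emph{Upper bound when $p\ge\ln K$ or $K\le K_0(\eta)$.} Here $K_0(\eta)$ is a constant fixed by the next case. By (G4) and the Chernoff bound $\PP(\chi_p^2\le\alpha p)\le(e\alpha)^{p/2}$,
\[
\PP\Big(\max_kW_{kk}\ge\frac1{\alpha p}\Big)\le K(e\alpha)^{p/2}\le\eta/2
\]
for a small $\alpha$ depending only on $\eta$. Since $\log L\le\log K+L-K$, we have $\omega\le c_\eta p$. The claim follows from $\lambda_K(\bW)^2\le\max_kW_{kk}$.

\emph{Upper bound when $p<\ln K$ and $K$ is large.} Now $\omega\le c\ln K$. Deleting rows of $\bH$ increases $\bW$, so it suffices to prove that $\lambda_K(\bW)^2\le c_\eta/\ln K$ for square $\bH$. By (G5) and a union bound, with probability at least $1-\eta/4$, the $j$th largest eigenvalue of $\bW$ is at most $c_\eta K/j^2$ for all $j\le K/2$. By monotonicity, the same holds for all $j\le K$ with a larger constant. Let $\mb u_j$ be the corresponding eigenvectors, which form a Haar matrix, and let $r=\lfloor\frac1{10}\ln K\rfloor$. Then $\ba^\T\bW\ba\le c_\eta(q_1(\ba)+q_2(\ba))$, where
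\[
q_1(\ba)=K\sum_{j\le r}\frac{(\mb u_j^\T\ba)^2}{j^2},\qquad q_2(\ba)=K\sum_{j>r}\frac{(\mb u_j^\T\ba)^2}{j^2}.
\]
It remains to find, with probability $1-o(1)$ as $K\to\infty$, a set of $K$ linearly independent integer vectors with $q_1+q_2\le c/r$.

Each row of a Haar matrix is distributed as $\mb z^\T/\|\mb z\|$ with $\mb z\sim\mathcal N(\mb0,\bI)$. Using $(1-y)^{-1/2}\le e^y$ for $0\le y\le1/2$, we get $\EE\exp\big(\frac{r^2}4\sum_{j>r}z_j^2/j^2\big)\le e^{r/2}$. Hence $\sum_{j>r}z_j^2/j^2\le100/r$ except with probability $e^{-24r}=O(K^{-2})$. Also, $\|\mb z\|^2\ge K/2$ except with exponentially small probability. Thus, with probability $1-o(1)$,
\begin{equation}\label{q2}
q_2(\mb e_k)\le200/r\quad\text{for all }k.
\end{equation}

To handle $q_1$, realize $[\mb u_1\cdots\mb u_r]$ as $\mb G(\mb G^\T\mb G)^{-1/2}$, where $\mb G$ has independent standard Gaussian rows $\mb g_1^\T,\dots,\mb g_K^\T$ of length $r$. With probability $1-o(1)$, we have $\max_k\|\mb g_k\|^2\le6\ln K$, and $\sqrt K(\mb G^\T\mb G)^{-1/2}$ is within $K^{-1/3}$ of $\bI$ in operator norm. The latter follows from $\EE\|\mb G^\T\mb G/K-\bI\|_F^2\le2r^2/K$. For large $K$, the $k$th row of $\sqrt K[\mb u_1\cdots\mb u_r]$ is then within $1/\sqrt r$ of $\mb g_k^\T$ for every $k$.

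Consider the box $S=\{\mb x\in\RR^r:|x_j|\le j/r\text{ for all }j\}$. Its Gaussian measure is at least $\prod_{j\le r}(0.48j/r)\ge e^{-2r}\ge K^{-1/5}$. Since $S$ is symmetric, translating it by $\mb v$ multiplies its measure by at least $e^{-\|\mb v\|^2/2}$. Given $\mb g_k$ with $\|\mb g_k\|^2\le6\ln K$, each of the other $\mb g_i$ therefore lies in $\mb g_k/4+S$ independently with probability at least $K^{-3/16-1/5}\ge K^{-1/2}$. Because $K(1-K^{-1/2})^{K-1}\to0$, with probability $1-o(1)$ every $k$ has an index $i(k)\ne k$ such that $\mb g_k-4\mb g_{i(k)}\in4S$.

Put $\ba_k=\mb e_k-4\mb e_{i(k)}$. The triangle inequality and \eqref{q2} give
\[
\sqrt{q_1(\ba_k)}\le\frac4{\sqrt r}+\frac5{\sqrt r},\qquad\sqrt{q_2(\ba_k)}\le5\sqrt{\frac{200}r}.
\]
The matrix $[\ba_1\cdots\ba_K]$ is congruent to $\bI$ modulo $2$, so its determinant is odd. The vectors $\ba_k$ are therefore linearly independent.\hfill\IEEEQED

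\end{document}
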